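\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend,noline,ruled,linesnumbered]{algorithm2e}
\DontPrintSemicolon
\SetArgSty{textnormal}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{observation}{Observation}[section]
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\title{\bf Building a Nest by an Automaton\\ Almost as Fast as with a Map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A robot walks on the grid $\mathbb Z\times\mathbb Z$ and can carry one brick at a time. It must rearrange an unknown connected field of $z$ bricks into a \emph{nest}, that is, a set of $z$ cells of the smallest possible span (Manhattan diameter). Czyzowicz, Dereniowski and Pelc showed that a finite automaton can do this in time $O(sz)$, where $s$ is the initial span, and that some fields require this much time.

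We give a finite automaton that is nearly optimal on \emph{every} field. Its time is $(1+O(s^{-1/40}))\,\OPT+O(z)$, where $\OPT$ is the time needed by a robot that knows the field in advance and has unlimited memory. Neither error term can be dropped. Every correct deterministic robot without a map needs time $\Omega(z)$ on every large field, and no finite automaton achieves time $\OPT+O(z)$.
\end{abstract}

\section{Introduction}

{\bf The problem.}
Finitely many cells of the square grid hold one brick each. These cells form the \emph{field}. Their number is its \emph{size} $z$, and the largest Manhattan distance between two of them is its \emph{span} $s$. A \emph{nest} is a field whose span is minimum for its size. A robot with constant memory is placed on a connected field about which it knows nothing. It has to turn the field into a nest and stop.

Czyzowicz, Dereniowski and Pelc \cite{CDP} introduced this task and solved it in time $O(sz)$. They also showed that suitable rectangles require time $\Omega(sz)$. This settles the worst case, but many fields are much easier. A disc with a tail of length $\sqrt z$ can be made into a nest in $O(z)$ moves. The automaton of \cite{CDP} walks around the growing nest after adding each brick, so it makes $\Omega(z^{3/2})$ moves on every large field. We ask how close one automaton can come, on all fields at once, to the time $\OPT=\OPT(F)$ of the shortest run that turns the given field $F$ into a nest.

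\medskip\noindent
{\bf Our results.}
We construct a deterministic finite automaton that builds a nest from every connected field, and stops, in time
\[
\bigl(1+O(s^{-1/40})\bigr)\,\OPT+O(z)
\]
(Theorem~\ref{thm:main}). Since $\OPT=O(sz)$, this contains the bound of \cite{CDP}, and on the example above it gains a factor of order $\sqrt z$. Since $s=\Omega(\sqrt z)$, the automaton matches $\OPT$ even in the leading constant whenever $\OPT/z\to\infty$.

Both error terms are needed. A correct deterministic robot without a map makes $\Omega(z)$ moves on every large field, however much memory it has (Proposition~\ref{pro:linear}). Hence our automaton is \emph{instance optimal} in the sense of \cite{FLN}: on no large field does any such robot beat it by more than an absolute constant factor. With unlimited memory, a robot can explore first and attain $\OPT+O(z)$. We prove that a finite automaton cannot (Proposition~\ref{pro:automata}). We have not optimized the exponent $1/40$, and the hidden constants are very large.

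There are three obstacles. The robot cannot tell its own marks from the original bricks. It has to solve a transportation problem almost exactly, sometimes within $O(z)$ moves. Finally, it must carry bricks at full speed, so it cannot count its steps on the way. We overcome the first with a small computer, made of $O(1)$ bricks, that moves through the field reversibly. For the second we show that slightly more than $\sqrt s$ numbers describe the field accurately enough. For the third we rearrange the field locally so that a certain pattern of two cells disappears and can serve as a stop signal.

\medskip\noindent
{\bf The model.}
We use the model of \cite{CDP} unchanged. A cell is \emph{full} if it holds a brick and \emph{empty} otherwise. The robot is a deterministic finite automaton with a compass. It sees whether its current cell is full and whether it is \emph{loaded} with a brick. In one step it may pick up the brick of this cell if it is unloaded, or drop its brick if the cell is empty. It then moves to one of the four adjacent cells and changes its state. It may walk on full and empty cells alike, and the field may become disconnected during the run. The robot starts unloaded on a full cell, which we take as the origin. \emph{Time} is the number of moves.

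\medskip\noindent
{\bf Related work.}
The closest work is \cite{CDP}, and we know of no earlier improvement of its bound. In the same model, Kant, Pattanayak and Mandal \cite{KPM} build a hollow rectangle in worst-case optimal time $O(z^2)$. Gmyr et al.\ \cite{G+} study shape formation by an automaton that must keep hexagonal tiles connected. In their model, Friemel, Liedtke and Scheffer \cite{FLS} build simply connected targets in time $O(mz)$, where $m$ tiles are misplaced and the robot can recognize target cells. These algorithms are optimal in the worst-case sense.

Minimum-weight matchings are a standard lower bound for reconfiguration \cite{MSS,B+}. Becker et al.\ \cite{B+} obtain a constant-factor approximation for a robot that walks on the tiles and preserves connectivity, when the start and the target have disjoint bounding boxes. Their schedule is computed offline, with full knowledge.

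We borrow several tools. The simulation of a tape by counters is due to Minsky \cite{Min}, and Blum and Kozen \cite{BK} store a counter as a distance between pebbles. Di Luna et al.\ \cite{DL+} use a travelling computer, made of active particles, for shape formation. Our way of emptying a cell comes from procedure Sweep of \cite{CDP}. Aligning centroids is a known way to approximate the transport distance under translation \cite{KV}. Our partition of the plane is a Whitney decomposition, and we solve the transportation problem on the sparse networks of Gudmundsson et al.\ \cite{GKKS}. Proposition~\ref{pro:automata} uses crossing sequences in the manner of Hennie \cite{Hen}.

\section{Terminology and preliminaries}

For a cell $v=(x,y)$ put $|v|=|x|+|y|$ and $\|v\|=\max(|x|,|y|)$. Distances are measured by $|\cdot|$. The initial field is $F$, and we assume $z\ge2$. Every cell of $F$ is at distance at least $s/2$ from some other cell of $F$, so connectivity gives the following.

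\begin{observation}\label{obs:conn}
If $v\in F$ and $t\le s/2$, then at least $t$ cells of $F$ are within distance $t$ of $v$.
\end{observation}

For multisets $A,B$ of cells of equal size, the \emph{transport distance} $d(A,B)$ is the minimum of $\sum_{v\in A}|v-\pi(v)|$ over bijections $\pi:A\to B$. It satisfies the triangle inequality, and it does not change when a common element is deleted from $A$ and $B$. Write $\varphi(A)=\sum_{v\in A}\varphi(v)$. If $\varphi$ changes by at most $1$ between adjacent cells, then
\begin{equation}\label{eq:lip}
|\varphi(A)-\varphi(B)|\le d(A,B).
\end{equation}

Order all cells by their distance $i$ from a cell $c$, breaking ties counterclockwise from $c+(i-1,1)$. As in \cite{CDP}, the initial segments of this order are called \emph{rough discs} with center $c$. Let $D_c$ be the one of size $z$. Let $r$ be the largest integer with $z_r:=2r^2+2r+1\le z$. Then $D_c$ lies between the discs of radii $r$ and $r+1$ around $c$. The first assertion below is from \cite{CDP}.

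\begin{proposition}\label{pro:nest}
Every rough disc is a nest. Every nest $N$ of size $z$ lies within distance $r+2$ of some cell $c$, and $d(N,D_c)=O(z)$ for this cell.
\end{proposition}
\begin{proof}
We have $|v|=\max(|x+y|,|x-y|)$. So in a set of span $t$, each of $x+y$ and $x-y$ ranges over at most $t+1$ consecutive integers. As they have equal parity, the set has at most $\lceil (t+1)^2/2\rceil$ cells. For $t=2r-1,\,2r,\,2r+1$ this bound is $2r^2$, $z_r$, $z_r+2r+1$, respectively. The span of $D_c$ is $2r$ if $z=z_r$. It is at most $2r+1$ if $z\le z_r+2r+1$, since $D_c$ is then covered by two discs of radius $r$ with adjacent centers. It is always at most $2r+2$. Hence $D_c$ is a nest.

On $N$, both $x+y$ and $x-y$ stay within $r+1$ of some integers. After changing one of these by $1$ if their parities differ, they define $c$. Both $N$ and $D_c$ omit only $O(r)$ cells of the disc of radius $r+2$ around $c$. Thus $d(N,D_c)=O(r^2)$.
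\end{proof}

Put $W=\min_c d(F,D_c)$, and let $c^*$ attain the minimum.

\begin{proposition}\label{pro:opt}
We have $|\OPT-2W|=O(z)$, $W=O(sz)$ and $s^2=O(z+W)$.
\end{proposition}
\begin{proof}
A robot with a map can tour a spanning tree of $F$ and make a round trip from each cell of $F\setminus D_{c^*}$ to its partner in $D_{c^*}\setminus F$. This takes time $2W+O(z)$.

Conversely, consider a run that produces a nest $N$, and put $\Delta=d(F,N)$. Let it pick up bricks at $p_1,\dots,p_k$ and drop them at $q_1,\dots,q_k$. The multisets $\{p_i\}$ and $\{q_i\}$ have the same difference as $F$ and $N$, so their transport distance is $\Delta$. Matching $p_i$ with $q_i$ shows that there are at least $\Delta$ loaded moves. Matching $p_{i+1}$ with $q_i$, and $p_1$ with $q_k$, shows that there are at least $\Delta-|p_1-q_k|$ unloaded moves. Since $p_1\in F$ and $q_k\in N$, we have $|p_1-q_k|\le 2s+\Delta/z$. So the time is at least $(2-1/z)\Delta-2s$. Here $\Delta\ge W-O(z)$ by Proposition~\ref{pro:nest}. Also $W\le d(F,D_{(0,0)})=O(sz)$ and $s<z$. The time is therefore at least $2W-O(z)$.

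If $s<8(r+1)$ then $s^2=O(z)$. Otherwise take $v\in F$ with $|v-c^*|\ge s/2$. At least $s/8$ bricks are within distance $s/8$ of $v$, and each is at distance at least $s/4$ from $D_{c^*}$. Hence $W\ge s^2/32$.
\end{proof}

The next two propositions show that the error terms of our main theorem are needed.

\begin{proposition}\label{pro:linear}
Suppose that a deterministic robot, with arbitrary memory but no map, builds a nest from every connected field and stops. Then it makes more than $z/100$ moves on every connected field whose size $z$ exceeds an absolute constant.
\end{proposition}
\begin{proof}
Suppose that it turns $F$ into a nest $N$ in at most $z/100$ moves. By Proposition~\ref{pro:nest}, $N$ contains $z/9-O(\sqrt z)$ disjoint $3\times3$ squares. Choose $\lceil z/20\rceil$ of them that the robot never visits. They are full in $F$ too, and deleting their centers leaves $F$ connected. On the new field the robot acts as before, and produces $N$ without these centers. This set has the same span as $N$, because each deleted cell is the midpoint of two remaining ones. But it has at most $0.95z$ cells, and a nest of size $t$ has span $\sqrt{2t}+O(1)$. This is a contradiction.
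\end{proof}

\begin{proposition}\label{pro:automata}
No finite automaton builds a nest from every connected field in time $\OPT+O(z)$.
\end{proposition}
\begin{proof}
Suppose that one does. Call $\ell(v)=x+y$ the \emph{level} and $x-y$ the \emph{offset} of a cell $v=(x,y)$. Every move changes both by $1$. We use the staircases $F_z=\{(\lceil i/2\rceil,\lfloor i/2\rfloor):0\le i<z\}$. The idea is that the robot can afford only periodic passes along a staircase, and that each pass wastes linear time.

\smallskip\noindent\emph{Step 1: wasted moves.}
Put $\varphi_c(v)=|\ell(v)-\ell(c)|$. The number $A=\varphi_c(D_c)$ does not depend on $c$. First let $c$ be a middle cell of $F_z$. Match the $z/2-O(\sqrt z)$ highest bricks to cells of $D_c$ above the level of $c$, so that both coordinates weakly decrease. Treat the lowest bricks symmetrically. Each such pair costs exactly the decrease of $\varphi_c$. The other $O(\sqrt z)$ bricks and cells are within $O(\sqrt z)$ of $c$. Thus $W\le z^2/4-A+O(z)$, and the time $T$ of the run on $F_z$ is at most $z^2/2-2A+O(z)$.

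Now let $N$ be the nest built in this run, and take $c$ from Proposition~\ref{pro:nest}. Put $e=|\ell(c)-z/2|$. By direct summation and (\ref{eq:lip}),
\[
\Phi:=\varphi_c(F_z)-\varphi_c(N)\ge z^2/4+e\min(e,z/2)-A-O(z).
\]
A move is \emph{wasted} if it is loaded and increases $\varphi_c$, or is unloaded and decreases $\varphi_c$. Let $V$ be the number of wasted moves. Among loaded moves, decreases of $\varphi_c$ outnumber increases by exactly $\Phi$. Since $\varphi_c\le e+z$ at the origin, among unloaded moves increases outnumber decreases by at least $\Phi-e-z$. Hence $T\ge2\Phi-e-z+2V$. Comparing the bounds on $T$ gives $e=O(\sqrt z)$ and $V\le Cz$ for a constant $C$.

Call a move \emph{positive} if it goes up a level loaded or down a level unloaded, and \emph{negative} otherwise. For large $z$ we conclude:
\begin{itemize}
\item[$(*)$] All negative moves below level $0.45z$ and all positive moves above level $0.55z$ are wasted.
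\end{itemize}

\noindent\emph{Step 2: an induction.}
Write a field as a word whose letters list the offsets of the full cells on consecutive levels. We prove the following for every $j\ge0$. For $j>5C$ it contradicts Step 1.
\begin{itemize}
\item[$(P_j)$] There are an integer $z^{\circ}$ and words $\alpha,\beta,\gamma$, with $\beta$ of even length $p>0$, as follows. For each $n\ge0$ and $z=z^{\circ}+np$, at some moment of the run on $F_z$ the field is $\alpha\beta^n\gamma$, read from a level independent of $n$. The state and load of the robot are independent of $n$, and it is at a fixed place of $\alpha$ or a fixed place of $\gamma$. By then $jz/5-O(1)$ moves have been wasted, where the constant may depend on $j$.
\end{itemize}
The initial moment gives $(P_0)$. Assume $(P_j)$, with the robot in $\alpha$. The other case is symmetric, with levels counted down from the upper end. Continue the run on the infinite field $\alpha\beta\beta\cdots$, and let $t_i$ be the time at which it first reaches level $i$. The run on $\alpha\beta^n\gamma$ agrees with it until the robot reaches the first level of $\gamma$, which is $z-O(1)$. The word $\beta$ holds $p$ bricks, and a nest cannot contain $n-O(1)$ consecutive untouched copies of it when $n$ is large. So $t_i$ is finite for all large $i$.

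Take a large $z=z^{\circ}+np$, and consider the moves made on levels $[0.6z,0.9z]$ before time $t_{\lfloor0.9z\rfloor}$. By $(*)$, the positive ones are wasted in the run on $F_z$. The negative ones are wasted in the run on $F_{z'}$, where $z'\in[3z,3z+p)$ is in the same progression. So there are at most $5Cz$ such moves.

\smallskip\noindent\emph{Step 3: two levels that look alike.}
\emph{Cut $i$} separates levels $i-1$ and $i$. Let $I$ be the set of integers in $[0.7z,0.8z]$, and let $B$ be a large integer depending only on $C$. At most a tenth of the cuts $i\in I$ are crossed more than $B$ times before $t_{\lfloor0.9z\rfloor}$. For fixed $a$ and large $z$, at most a tenth of the $i\in I$ have $t_{i+a}-t_i>Ba$. Indeed, for such $i$ the first $Ba$ moves after $t_i$ are among those counted in Step 2, and each move lies in at most $a$ intervals $[t_i,t_{i+a})$.

Fix a sufficiently fast growing sequence $a_1<\dots<a_{10B+22}$, independent of $z$. For a triple $a<a'<a''$ of consecutive terms consider these conditions:
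\begin{itemize}
\item[(i)] cut $i$ is crossed at most $B$ times before $t_{i+a}$, and not at all between $t_{i+a}$ and $t_{i+a'}$;
\item[(ii)] the offset $o_i$ of the robot at time $t_i$ satisfies $|o_i|\le a$ or $|o_i|>a''$;
\item[(iii)] $t_{i+a}-t_i\le Ba$ and $t_{i+a'}-t_i\le Ba'$.
\end{itemize}
For a cut crossed at most $B$ times, (i) or (ii) fails for at most $B+2$ of the $10(B+2)$ triples. So for some triple at least half of the $i\in I$ satisfy all three conditions.

An \emph{entry} of such an $i$ is an upward crossing of cut $i$ before $t_{i+a}$. The \emph{type} of $i$ records $i\bmod p$, the value $o_i$ if $|o_i|\le a$, and the list of entries, each with its state, load and offset relative to $o_i$. The number of types is bounded in terms of $a$. So there are $i<i'<i+a'-a$ of the same type. Let $\theta$ and $\theta'$ be the times of their last entries. From $\theta'$ until $t_{i'+a}$ the robot stays on levels $\ge i'$, so $\theta<\theta'<t_{i+a'}$. By (i), it stays on levels $\ge i$ from $\theta$ until $t_{i+a'}$.

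\smallskip\noindent\emph{Step 4: periodicity.}
Suppose first that $o_i=o_{i'}\in[-a,a]$. The half-planes of levels $\ge i$ and $\ge i'$ are initially translates of each other, and so are their lists of entries. Hence the stay in the second half-plane that begins at $\theta'$ is a translate of the stay in the first that begins at $\theta$. In particular they are equally long. But it begins later and ends no later. So both stays are infinite, and from time $\theta$ on the actions of the robot have period $\theta'-\theta$. Each period advances the robot by $p'=i'-i$ levels, a multiple of $p$, and preserves its offset.

Apart from a bounded initial part and a bounded part around the robot, the field left behind therefore has period $p'$. Restrict $n$ to large values in one residue class modulo $p'/p$, and stop after the last period completed before $\gamma$ is reached. We obtain words as required in $(P_{j+1})$. Each period has at least $p'/2$ moves of one sign. By $(*)$, these are wasted over $0.45z-O(1)$ levels, which gives at least $z/5-O(1)$ new wasted moves. This proves $(P_{j+1})$.

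It remains to exclude $|o_i|>a''$. In this case delete all bricks on levels $\ge i$. By (iii), the robot does not come near them before $t_{i+a'}$, so the run is unchanged until then. Both half-planes are now initially empty. The argument above shows that the new run is infinite and periodic, with period at most $Ba'$, possibly with a drift in offset. Let $m$ be $p$ plus the length of $\gamma$. Within $(m+1)Ba'$ moves after $t_i$ the robot leaves the levels below $i+m$ for ever. Choose $n$ so that $\gamma$ starts on a level in $[i,i+p)$. The bricks of $\alpha\beta^n\gamma$ on levels $\ge i$ lie below level $i+m$ and have bounded offsets. As $a''$ is large, the robot meets none of them. So it never stops on $F_{z^{\circ}+np}$, a contradiction.
\end{proof}

\section{The algorithm}

The robot first builds a movable computer, the \emph{cart}, and a larger stationary memory. It divides the plane into squares, called \emph{plots}, that are small near the border of the future nest and grow with the distance from it. It packs the bricks of each plot in a standard way, so that one number describes the plot. From these numbers it computes a nearly optimal center and transport plan. It carries out the plan by running back and forth without the cart. These runs take about $2W$ moves, and everything else fits in the error terms.

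We use a power of two $K$, which the robot will choose so that $K^{40}=\Theta(s)$, and put
\[
S=K^{40},\qquad M=K^{25}.
\]
The initial value of $K$ is a large absolute constant $K_0$.

\subsection{The cart}

The cart is a rectangle of $K$ rows and a constant number $w$ of columns. One column has a single brick in its bottom cell, and another has a single brick in its top cell. These let the robot find both ends. Ten columns are empty except possibly for their bottom cells. These ten cells form the \emph{store}, and initially five of them are full. Each remaining column is a \emph{counter}: it has exactly one brick, whose height is the value of the counter. The robot rests in the South-East corner of the cart. The cell just East of this corner is the \emph{port}. An \emph{operation} is one of the following.
\begin{itemize}
\item[(O1)] A \emph{step}: translate the cart by one cell. The contents of the cells that it enters go to the cells that it vacates, keeping their rows in a horizontal step and their columns in a vertical step.
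\item[(O2)] Read the port, or swap its content with that of a store cell.
\item[(O3)] Decide whether the $K$ cells along the East side of the cart are all full, all empty, or \emph{mixed}.
\item[(O4)] Perform an arithmetic instruction or a comparison on a fixed number of \emph{registers} of $O(\log K)$ bits each.
\end{itemize}
Lemma~\ref{lem:ops} implements each operation in $O(K)$ moves. The registers hold, among other things, the coordinates of the cart.

A step disturbs the field, but the opposite step undoes it exactly. With two exceptions, noted below, the cart travels only on \emph{excursions}. During an excursion the registers store the \emph{route} from the starting place, which has $O(1)$ straight legs. Each step either extends the route or undoes its last step, and at the end the route is empty. The robot reads and writes only cells that the cart has not covered along the current route. Such changes commute with retracing the route, so they are the only net effect of the excursion.

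To \emph{park beside} a rectangle $R$ is to follow a route avoiding $R$ until the port is the South-West cell of $R$. From there the cart can make further excursions whose net effect is confined to $R$, and then retrace the route. The depth of this nesting will be bounded.

\subsection{Setting up}

To \emph{evict} a full cell, the robot picks up its brick, walks North to the first empty cell, drops the brick, and walks South to the first empty cell. This brings it back to the evicted cell. Evictions make room for the cart, which is enlarged until $S$ exceeds the extent of the field.

\medskip
\begin{algorithm}[H]
\SetAlgoRefName{SetUp}\SetAlgorithmName{Procedure}{}{}
\caption{building the cart and the memory}\label{alg:setup}
$K:=K_0$; evict the full cells of $[0,w)\times[0,K)$, from the bottom row upwards\;
form a cart there, using bricks within distance $2wK_0$ of the origin\;
\While{some cell $v$ with $\|v\|=S/8$ is full}{
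 repeat $K$ times: evict the full cells just above the cart, and raise its top brick by one\;
 $K:=2K$\;
}
drive North, permanently, until the South-West corner is at $(0,2S)$; call this \emph{home}\;
read the square $\|v\|\le2M$ row by row, and move $M$ of its bricks to the memory\;
\end{algorithm}
\medskip

The \emph{memory} consists of $M$ consecutive pairs of cells in the row $y=2S$, East of home. Each pair holds one brick, whose position encodes a bit. The memory is used only from home.

\subsection{Surveying and tidying the field}

Let $G$ be the field after procedure \ref{alg:setup}, without the cart and the memory. Let $E_c$ be the rough disc of size $|G|$ with center $c$, and let $r'$ be the largest integer with $z_{r'}\le|G|$. Let $c_0$ be a cell nearest to the centroid of $G$, and put $E=E_{c_0}$. Define
\[
h(v)=\bigl|\,|v-c_0|-r'-1\,\bigr|,\qquad \omega(v)=\sqrt S+h(v).
\]

The \emph{arena} is the square $[-S,S)^2$. Divide it into $4K^4$ square \emph{tiles} of side $\tau=S/K^2$. A tile is \emph{live} if it is in one of the two central columns of tiles, or if one of its border cells is in $G$. For a square $Q$, let $\sigma_Q$ be its side and $p_Q$ its South-West cell. Starting from all tiles, split a square into four equal squares as long as $\sigma_Q>\omega(p_Q)/K^2$. The resulting squares are the plots. Their sides are powers of two and are at least $\sqrt S/K^2=K^{18}$.

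Divide a tile or a plot into horizontal strips of height $K$. A \emph{bar} is one column of a strip. Order the cells by strips from South to North, then by bars from West to East, and then from South to North. A plot is \emph{tidy} if its full cells form an initial segment of this order.

\medskip
\begin{algorithm}[H]
\SetAlgoRefName{Survey}\SetAlgorithmName{Procedure}{}{}
\caption{reducing the field to one number per plot}\label{alg:survey}
read the borders of all tiles, and record which tiles are live\;
test every bar of every live tile by (O3), read the mixed bars cell by cell, and add up the number and the coordinates of the bricks\label{ln:count}\;
compute $r'$, $c_0$ and the list of plots\;
\For{each plot $Q$ in a live tile}{
 \While{some empty cell of $Q$ precedes a full one}{exchange the contents of the first empty cell and the last full cell of $Q$\;}
 record $|G\cap Q|$ in the memory\;
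}
\end{algorithm}

\subsection{Planning}

For a subset $A$ of the arena, let $\widehat A$ be the multiset obtained by replacing each cell by the corner $p_Q$ of its plot. The \emph{candidates} are the cells $c=c_0+2^j(i,i')$ with $\|c\|\le S/2$, where $i,i',j$ are integers, $|i|,|i'|\le K$ and $0\le j\le\log_2S$. A \emph{job} $(Q,Q',f)$ asks for $f$ bricks to be moved from plot $Q$ to plot $Q'$. Its \emph{cost} is $f\,|p_Q-p_{Q'}|$.

\medskip
\begin{algorithm}[H]
\SetAlgoRefName{Plan}\SetAlgorithmName{Procedure}{}{}
\caption{choosing the center and the jobs}\label{alg:plan}
$c:=$ a candidate minimizing $d(\widehat G,\widehat E_c)$\;
compute jobs of total cost $d(\widehat G,\widehat E_c)$, each from a plot with a surplus to a plot with a deficit, that leave $|E_c\cap Q|$ bricks in every plot $Q$\;
\end{algorithm}

\subsection{Carrying the bricks}

Suppose that all plots are tidy, and that $b\le K^2$ bricks are to be moved from a plot $X$ to a plot $Y$, both of which meet a given row or column. Walking along this line from $X$ to $Y$, we name the following consecutive parts, which together form the \emph{lane}:
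\[
\underbrace{\text{guard }(1),\ \ \text{pile }(b),\ \ \text{gate }(2)}_{\text{the last $b+3$ cells in }X},
\qquad\text{gap},\qquad
\underbrace{\text{gate }(2),\ \ \text{pit }(b)}_{\text{the first $b+2$ cells in }Y}.
\]
A \emph{signal} is a pair of cells with coordinates $2i$ and $2i+1$ along the line, the first empty and the second full. The robot knows the parity of its coordinates, so it recognizes a signal while walking in either direction, without extra moves.

\medskip
\begin{algorithm}[H]
\SetAlgoRefName{Shuttle}\SetAlgorithmName{Procedure}{}{}
\caption{moving $b$ bricks from $X$ to $Y$ along a line}\label{alg:shuttle}
$P:=$ the last $b$ full cells of $X$; $P':=$ the first $b$ empty cells of $Y$\;
pair the cells of $P\setminus\text{pile}$ with those of $\text{pile}\setminus P$ in order, and exchange their contents; do the same for $P'$ and the pit\label{ln:pair}\;
using the store, make the guard empty and make both gates signals\label{ln:gates}\;
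drive next to the gate of $X$ by a route avoiding the lane, and leave the cart\label{ln:drive}\;
\Repeat{the noted cell is empty}{
 walk into the pile up to the first full cell, pick up its brick, and note the next cell\;
 return to the gate, run to the next signal, and drop the brick on the first empty cell beyond it\;
 return to that gate, and run back to the next signal\;
}
enter the cart, retrace the route of line \ref{ln:drive}, undo line \ref{ln:gates}, and repeat the exchanges of line \ref{ln:pair}\;
\end{algorithm}
\medskip

A job $(Q,Q',f)$ is executed as follows. Let $Q''$ be the plot containing the cell in the row of $p_Q$ and the column of $p_{Q'}$. The cart parks beside the smallest rectangle containing $Q$, $Q'$ and $Q''$. The bricks are split into $\lceil f/K^2\rceil$ batches of size at most $K^2$. A batch of size $b$ takes two calls of \ref{alg:shuttle}: from $Q$ to $Q''$ along the row, and from $Q''$ to $Q'$ along the column. If $Q''$ is $Q$ or $Q'$, one call is omitted. Otherwise the calls are made in this order if $Q''$ has $b$ empty cells. If it does not, then it has $b$ full cells, and the order is reversed.

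The whole algorithm is as follows. Here $w'\le w$ is the number of bricks in the cart.

\medskip
\begin{algorithm}[H]
\SetAlgoRefName{FastNest}
\caption{building a nest in nearly optimal time}\label{alg:main}
\If{no cell at distance $K_0^{40}$ from the origin is full}{build a nest using a finite table, and stop\;}
call \ref{alg:setup}, \ref{alg:survey} and \ref{alg:plan}\;
execute all jobs\;
in each plot $Q$ that is neither full nor empty, move the bricks outside $E_c$ to the empty cells of $E_c\cap Q$\label{ln:shape}\;
move the bricks of the memory to $M$ cells of $D_c\setminus E_c$\label{ln:mem}\;
by at most $w'$ exchanges, make $c+(0,r-j)$, $0\le j<w'$, the empty cells of $D_c$\label{ln:holes}\;
drive, permanently, to $c+(0,r+2)$ from the North, fill these cells with the bricks of the cart, and stop\label{ln:last}\;
\end{algorithm}

\begin{theorem}\label{thm:main}
Algorithm \ref{alg:main} can be executed by a finite automaton. From every connected field of size $z\ge2$ and span $s$ it builds a nest, and stops, in time
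\[
\bigl(1+O(s^{-1/40})\bigr)\,\OPT+O(z).
\]
No finite automaton achieves this bound with $O(z)$ replaced by $o(z)$, or with the first factor replaced by $1$.
\end{theorem}

\section{Analysis of the algorithm}

Put $U=S^2+W$, for the final value of $S$. We call a quantity \emph{negligible} if it is $O(U/K)$. In particular $O(K^{79})$ is negligible. Our aim is to bound the time by $2W+O(z)$ plus a negligible amount. We choose $K_0\ge w$ so large that all inequalities below that hold for large $K$ hold for $K\ge K_0$.

\subsection{The cart}

\begin{lemma}\label{lem:ops}
For a suitable constant $w$, a finite automaton can perform each operation in $O(K)$ moves.
\end{lemma}
\begin{proof}
The automaton can read a window of bounded size, and permute its contents, in $O(1)$ moves. It remembers which column of the cart it is in, and it recognizes the top and bottom rows. This gives (O2) and (O3). A horizontal step is a cyclic shift of $w+1$ cells in each of the $K$ rows. For a vertical step, the $w$ cells being entered are swapped with each row of the cart in turn.

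An instruction (O4) takes $(\log K)^{O(1)}$ steps of a Turing machine whose tape has $O(\log K)$ bits. Represent the tape by two stacks. Deal the bits of each stack cyclically to $q$ counters, and let the automaton remember which counter has the top bit. The binary expansion of a counter is $1$ followed by the bits dealt to it. For a large constant $q$, all values are $O(K^{1/4})$. A push or a pop doubles or halves a counter. With one auxiliary counter this takes $O(K^{1/4})$ unit changes, each of $O(K^{1/4})$ moves. The instruction thus takes $K^{1/2}(\log K)^{O(1)}=O(K)$ moves. The representation does not depend on $K$, so it stays valid while the cart grows.
\end{proof}

\begin{lemma}\label{lem:access}
The following tasks can be done by excursions.
\begin{itemize}
\item[(a)] Let a rectangle $R$ be disjoint from the cart and lie within distance $L\ge K$ of it. Driving to any position adjacent to $R$ while avoiding $R$, reading a row or column of $R$, and exchanging the contents of two cells of $R$ take $O(L)$ operations each.
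\item[(b)] Let the cart be parked beside a tile or plot of side $\sigma$. Testing $j$ consecutive bars by (O3), forwards or backwards, takes $O(j+\sigma)$ operations. Reading one of them cell by cell takes $O(K)$ more.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The positions in which the cart meets $R$ form a rectangle of perimeter $O(L)$, which can be bypassed with $O(1)$ legs. To read a column, the cart drives along its West side. To read a row, it drives into the row from the West, reading each cell at the port before covering it. To exchange two cells $u$ and $v$, it swaps one store cell with $u$, then $v$, then $u$, on three excursions. This works for any two cells outside the cart and within distance $L$ of it.

(b) To reach a bar, the cart goes North along the West side of the square, and then East along the strip until it stands just West of the bar. This route does not cover the bar. Neighboring bars of a strip are one step apart. Changing the strip takes $O(\sigma)$ steps and happens once per $\sigma$ bars. A bar is read at the port by making $K-1$ steps North and undoing them.
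\end{proof}

An excursion from home to a place in the arena thus takes time $O(KS)=O(K^{41})$, apart from the work done there. The algorithm makes $O(M)$ of them, so this travel is negligible and we do not count it again.

\begin{lemma}\label{lem:setup}
Procedure \ref{alg:setup} takes negligible time. Afterwards $S=\Theta(s)$ and $U=O(z+W)$. The field $G$ lies in $\|v\|\le S/4$ and agrees with $F$ outside the band $|x|\le2M$. Moreover $\|c^*\|\le S/2$, every $D_c$ with $\|c\|\le S/2$ lies in the arena, and
\[
d(G,E_{c^*})\le W+O(U/K).
\]
\end{lemma}
\begin{proof}
The procedure is called only if $s\ge K_0^{40}$. By Observation~\ref{obs:conn}, there are enough bricks for the first cart. Each column undergoes at most $K$ evictions, and each raises its highest brick by at most one. So a full cell with $\|v\|=S/8$ implies $S/8\le s+K$. Hence the loop ends, with $S\le2^{44}s$. No brick was ever removed from the last frame tested. As $F$ is connected, it lies in $\|v\|<S/8$. This gives $S=\Theta(s)$, and $U=O(z+W)$ follows from Proposition~\ref{pro:opt}.

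It also gives $z\le S^2/16$ and $r+1\le S/4$, so the stated rough discs lie in the arena. If $\|c^*\|>S/2$, a horizontal or vertical line would separate $D_{c^*}$ from $F$. Shifting $D_{c^*}$ towards $F$ would then decrease the transport distance, which is impossible.

The drive home moves the $O(S)$ bricks above the cart South by $K$, to rows $y\ge0$. The square $\|v\|\le2M$ initially has at least $2M$ bricks and has lost only $O(K)$, so the memory can be built. The claims on the location of $G$ follow.

Thus $G$ arises from $F$ by moving bricks a total distance $O(KS)$ and deleting $M+w'$ of them. The set $E_{c^*}$ arises from $D_{c^*}$ by deleting $M+w'$ cells. Matching the two deleted sets costs $O(MS)$, so $d(G,E_{c^*})\le W+O(MS)$. Evictions and frame tests take total time $O(KS)$, and building the memory takes $O(M)$ excursions. All these quantities are negligible.
\end{proof}

\subsection{The survey}

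\begin{lemma}\label{lem:live}
Tiles that are not live contain no cell of $G$. The live tiles have total area $O(z+U/K)$.
\end{lemma}
\begin{proof}
Outside the two central columns of tiles, $G$ agrees with $F$. Since $F$ is connected and contains the origin, a tile there meets $F$ if and only if its border does. This proves the first claim.

The central columns have area $4S\tau=O(S^2/K^2)$. Put $\rho=S/K$. The tiles that come within distance $r+1+2\rho$ of $c^*$ have total area $O((r+\rho)^2)=O(z+S^2/K^2)$. In each other live tile choose a cell of $F$. At least $\tau$ cells of $F$ are within distance $\tau$ of it, and they are at distance at least $\rho$ from $D_{c^*}$. A cell is counted for at most nine tiles. So there are at most $9W/(\tau\rho)$ such tiles, and their area is at most $9W/K$.
\end{proof}

The function $\omega$ changes by at most $1$ between adjacent cells, and $\sigma_Q\le\omega(p_Q)/K^2$ for every plot $Q$. Hence
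\begin{equation}\label{eq:side}
\omega(p_Q)\le2\omega(v)\quad\text{and}\quad\sigma_Q\le2\omega(v)/K^2\qquad\text{for all }v\in Q.
\end{equation}
For $t\ge1$, each row has $O(t)$ cells with $h\le t$. Hence
\begin{equation}\label{eq:band}
\text{the arena has $O(St)$ cells with $h\le t$.}
\end{equation}

\begin{lemma}\label{lem:plots}
There are $O(K^{24})$ plots.
\end{lemma}
\begin{proof}
If a square of side $\sigma$ is split, then $\sigma>K^{18}$ and $h\le(K^2+2)\sigma$ on the square. By (\ref{eq:band}), there are $O(K^2S/\sigma)$ such squares. Summing over the powers of two $\sigma>K^{18}$ gives $O(K^{24})$ splits.
\end{proof}

The next lemma is the reason why so few plots suffice. Put $\nu_A(Q)=\min(|Q\cap A|,|Q\setminus A|)$.

\begin{lemma}\label{lem:weight}
We have $|G|\cdot|c^*-c_0|=O(U)$ and $d(G,E)=O(U)$. Every subset $A$ of the arena of size $|G|$ satisfies
\[
\omega(A\sd E)=O\bigl(S^2+d(A,E)\bigr),\qquad
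\sum_{Q}\sigma_Q\,\nu_A(Q)=O\Bigl(\frac{S^2+d(A,E)}{K^2}\Bigr),
\]
where the sum is over all plots.
\end{lemma}
\begin{proof}
The set $E_{c^*}$ is a disc together with $O(r')$ cells at distance $r'+1$ from $c^*$. So its centroid is within $O(1)$ of $c^*$. Applying (\ref{eq:lip}) to both coordinates gives $|G|\cdot|c^*-c_0|\le 2d(G,E_{c^*})+O(z)=O(U)$. Translating $E_{c^*}$ to $E$ now gives $d(G,E)=O(U)$.

The function $\varphi(v)=|v-c_0|-r'-1$ is nonpositive on $E$ and nonnegative elsewhere, and $h=|\varphi|$. Thus
\[
h(A\sd E)=\varphi(A)-\varphi(E)\le d(A,E).
\]
By (\ref{eq:band}), the sum of $\omega$ over the cells of the arena with $h\le\sqrt S$ is $O(S^2)$. On all other cells $\omega\le2h$. This proves the first estimate.

If a plot $Q$ lies inside $E$ or is disjoint from $E$, then $\nu_A(Q)\le|Q\cap(A\sd E)|$. By (\ref{eq:side}), these plots contribute at most $2\omega(A\sd E)/K^2$. Any other plot contains a cell with $h=0$. Its side is therefore at most $2\sqrt S/K^2$, and $h\le\sqrt S$ on it. These plots have total area $O(S^{3/2})$, so they contribute $O(S^2/K^2)$.
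\end{proof}

\begin{lemma}\label{lem:survey}
Procedure \ref{alg:survey} takes time $O(z+U/K)$. Afterwards every plot $Q$ is tidy and has $|G\cap Q|$ bricks.
\end{lemma}
\begin{proof}
Reading the tile borders takes $O(K^4)$ excursions. In line \ref{ln:count}, a full or empty bar takes $O(1)$ operations, that is, $O(1)$ moves per cell. By Lemma~\ref{lem:live} this totals $O(z+U/K)$. A mixed bar takes $O(K^2)$ moves. It contains a cell of $G\sd E$ or a cell with $h=0$. Since $\omega\ge\sqrt S$, Lemma~\ref{lem:weight} and (\ref{eq:band}) bound the number of mixed bars by $O(U/\sqrt S+S)=O(U/K^{20})$. Their cost is negligible. The list of plots takes $O(K^{24}\log K)$ accesses to bits of the memory, each of $O(KM)$ moves, which is also negligible.

To tidy $Q$, the cart parks beside it. There are at most $\nu_G(Q)$ exchanges. The first empty cell only moves forwards, and the last full cell only moves backwards. So each search resumes at the bar where the previous one stopped, and it reads only its final bar cell by cell. By Lemma~\ref{lem:access}, tidying takes $O(\sigma_Q^2/K+\sigma_Q\nu_G(Q))$ operations, hence time $O(\sigma_Q^2+K\sigma_Q\nu_G(Q))$. The last search yields $|G\cap Q|$. By Lemmas \ref{lem:live} and \ref{lem:weight}, the sum over the plots of live tiles is $O(z+U/K)$. All other plots are empty, and hence tidy.
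\end{proof}

\subsection{The plan}

\begin{lemma}\label{lem:plan}
The center $c$ chosen by procedure \ref{alg:plan} satisfies
\[
d(\widehat G,\widehat E_c)\le W+O(U/K),\qquad d(E_c,E)=O(U),\qquad \omega(G\sd E_c)=O(U).
\]
\end{lemma}
\begin{proof}
Let $c'$ be any candidate. We have $G\sd E_{c'}\subseteq(G\sd E)\cup(E_{c'}\sd E)$ and $d(E_{c'},E)\le d(G,E_{c'})+O(U)$. So Lemma~\ref{lem:weight} gives
\begin{equation}\label{eq:w}
\omega(G\sd E_{c'})=O\bigl(U+d(G,E_{c'})\bigr).
\end{equation}
The cells of $G\cap E_{c'}$ cancel both before and after rounding. By (\ref{eq:side}), rounding moves a cell $v$ by at most $4\omega(v)/K^2$. Hence
\begin{equation}\label{eq:round}
\bigl|d(\widehat G,\widehat E_{c'})-d(G,E_{c'})\bigr|=O\bigl((U+d(G,E_{c'}))/K^2\bigr).
\end{equation}

Take the least $j\ge0$ with $\|c^*-c_0\|\le2^jK$. Round both coordinates of $c^*-c_0$ towards zero to multiples of $2^j$. This gives a candidate $c'$ with $|c'-c^*|\le4|c^*-c_0|/K$. By Lemmas \ref{lem:setup} and \ref{lem:weight},
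\[
d(G,E_{c'})\le d(G,E_{c^*})+|G|\cdot|c'-c^*|\le W+O(U/K).
\]
Together with (\ref{eq:round}) and the choice of $c$, this proves the first claim. Applying (\ref{eq:round}) to $c$ itself then gives $d(G,E_c)=O(U)$, as $K$ is large. The other claims follow from the triangle inequality and (\ref{eq:w}).
\end{proof}

\begin{lemma}\label{lem:compute}
Procedure \ref{alg:plan} can be executed in negligible time so that it produces $O(K^{24}\log K)$ jobs.
\end{lemma}
\begin{proof}
There are $n=O(K^{24})$ plots and $O(K^2\log K)$ candidates. Each row of a rough disc is an interval, so a number $|E_c\cap Q|$ takes $O(S)$ operations. All these numbers take time $O(K^{67}\log K)$.

We use the network of \cite{GKKS} on the $n$ corners $p_Q$. Take a vertical line through a point of median abscissa. Join each point to its horizontal projection on the line, join consecutive projections, and recurse on the points strictly on either side. Give the edges their Manhattan lengths. The network has $m=O(n\log n)$ edges. Any two corners are joined by a path whose length is their distance, through the first line that meets or separates them. Hence $d(\widehat G,\widehat E_c)$ is the minimum cost of an uncapacitated flow with supplies $|G\cap Q|-|E_c\cap Q|$.

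For nonnegative integer costs and integer supplies bounded by $B$, capacity scaling finds an integral minimum-cost flow by $O(m\log B)$ shortest-path computations with nonnegative lengths, using $O(m)$ words \cite{EK}, \cite[Section 10.2]{AMO}. Here $B\le S^2$, and words have $O(\log K)$ bits. With Dijkstra's algorithm this is $n^2(\log K)^{O(1)}$ steps of a random access machine. Within the same bound we decompose the flow into $O(m)$ paths from supplies to demands, which are the jobs, and find the plot $Q''$ of each job.

The space used is $O(K^{24}\log^2K)\le M$ bits. By Lemma~\ref{lem:access}(a), the cart simulates a step of the machine in $O(M\log K)$ operations. Over all candidates the time is $K^2\cdot K^{48}\cdot K^{25}\cdot K\cdot(\log K)^{O(1)}=O(K^{77})$.
\end{proof}

\subsection{The transport}

\begin{lemma}\label{lem:job}
Suppose that all plots are tidy, $Q$ has at least $f$ full cells, and $Q'$ has at least $f$ empty cells. Put $L=|p_Q-p_{Q'}|$. The job $(Q,Q',f)$ transfers $f$ bricks from $Q$ to $Q'$, changes no other count, and leaves all plots tidy. Its time is at most
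\[
2fL+O\bigl(KS+f\,(L+\omega(p_Q))/K\bigr).
\]
\end{lemma}
\begin{proof}
Consider a call of \ref{alg:shuttle}. The lane lies in the rectangle beside which the cart is parked, and the route of line \ref{ln:drive} avoids it. So the travel of the cart has not disturbed the lane. After line \ref{ln:pair} the pile is full and the pit is empty. Line \ref{ln:gates} writes five cells, for which the store suffices. The corners and sides of plots are even, so the gates have the parity of a signal, and no signal straddles two plots.

In a tidy plot, the West and South neighbors of a full cell are full whenever they belong to the plot. So the gap, which runs through tidy plots, contains no signal. A run from one gate therefore ends at the other. Coming back from the pile, the robot recognizes the gate by the first full cell. Coming back from the pit, it recognizes the gate by the first empty cell. The pile is emptied from the gate towards the guard, so the noted cell is empty exactly in round $b$. The robot ends at the gate of $X$, at a fixed offset from the cart. If the gap has $g$ cells, the loop takes $2bg+O(b^2)$ moves.

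The exchanges of line \ref{ln:pair} form an involution that maps $P$ onto the pile and $P'$ onto the pit. It is applied before and after the loop. So the net effect of the call is to empty $P$ and fill $P'$, and all plots are tidy again.

Put $\lambda=\sigma_Q+\sigma_{Q'}+\sigma_{Q''}$. Each of the three plots has a cell within distance $L$ of $p_Q$. So their bounding rectangle has perimeter $O(L+\lambda)$, and (\ref{eq:side}) gives $\lambda=O((L+\omega(p_Q))/K^2)$. For line \ref{ln:pair} the cart parks beside $X$ and then beside $Y$, so each exchange takes $O(\lambda)$ operations. Outside its loop, a call therefore takes $O(L+b\lambda)$ operations. The gaps of the two calls of a batch have total length at most $L$, and $b\le\lambda$. A batch thus takes time at most $2bL+O(KL+Kb\lambda)$. There are at most $f/K^2+1$ batches, and $L=O(S)$. The bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
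If the initial test succeeds, then by connectivity $F$ is one of finitely many fields, and the time is $O(1)$. Otherwise, by Lemmas \ref{lem:setup}, \ref{lem:survey} and \ref{lem:compute}, the three preparatory procedures take time $O(z+U/K)$ and leave all plots tidy.

Jobs lead from surpluses to deficits, so Lemma~\ref{lem:job} applies to each in turn. By Lemma~\ref{lem:plan}, the sum of $fL$ over all jobs is at most $W+O(U/K)$. The surplus of a plot $Q$ is at most $|Q\cap(G\setminus E_c)|$. So by (\ref{eq:side}) and Lemma~\ref{lem:plan}, the sum of $f\omega(p_Q)$ is at most $2\omega(G\setminus E_c)=O(U)$. The terms $O(KS)$ have a negligible sum, by Lemma~\ref{lem:compute}. All jobs together take time at most $2W+O(U/K)$.

Now every plot $Q$ is tidy and has $|E_c\cap Q|$ bricks. Line \ref{ln:shape} makes at most $\nu_{E_c}(Q)$ exchanges in $Q$, with the cart parked beside it. In each row of $Q$, the tidy arrangement and $E_c$ are both intervals with known ends. So the next pair of cells is computed and exchanged in $O(\sigma_Q)$ operations. The total time is $O(K\sum_Q\sigma_Q\nu_{E_c}(Q))$, which is negligible by Lemmas \ref{lem:weight} and \ref{lem:plan}. The field in the arena is then $E_c\subseteq D_c$.

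The robot knows $z=|G|+M+w'$, and hence $D_c$. Lines \ref{ln:mem} and \ref{ln:holes} take $O(M)$ excursions. In line \ref{ln:last} the cart stays in the empty half-plane above $D_c$, so it disturbs nothing. The robot brings the counter bricks and the top brick down to the bottom row, in $O(K)$ moves. What remains is a rearrangement in a window of bounded size. The final field is $D_c$, which is a nest by Proposition~\ref{pro:nest}.

All unbounded data are kept in the registers and the memory, so the robot is a finite automaton. Its time is at most $2W+O(z+U/K)$. We have $U=O(z+W)$ and $K=\Theta(s^{1/40})$ by Lemma~\ref{lem:setup}, and $2W\le\OPT+O(z)$ by Proposition~\ref{pro:opt}. This gives the stated bound. The last sentence of the theorem follows from Proposition~\ref{pro:linear}, applied to discs, and from Proposition~\ref{pro:automata}.
\end{proof}

\section{Conclusion}

Without a map, the time needed to build a nest from a given large field is $\Theta(z+\OPT)$. One finite automaton attains this on all fields, with coefficient $1+o(1)$ in front of $\OPT$. The true order of the loss caused by finite memory remains open. On staircases we have shown that it is not $O(z)$ and that it is $O(z^{2-1/40})$. Another question is whether the theorem holds in higher dimensions, where our way of finding the extent of the field is too slow.

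\begin{thebibliography}{99}

\bibitem{AMO} R. K. Ahuja, T. L. Magnanti and J. B. Orlin. \emph{Network Flows: Theory, Algorithms, and Applications}. Prentice Hall, 1993.

\bibitem{B+} A. T. Becker, S. P. Fekete, J. Friemel, R. Kosfeld, P. Kramer, H. Kube, C. Rieck, C. Scheffer and A. Schmidt. Efficient reconfiguration of tile arrangements by a single active robot. arXiv:2502.09299, 2025.

\bibitem{BK} M. Blum and D. Kozen. On the power of the compass (or, why mazes are easier to search than graphs). In FOCS, pages 132--142, 1978.

\bibitem{CDP} J. Czyzowicz, D. Dereniowski and A. Pelc. Building a nest by an automaton. Algorithmica 83, 2021. arXiv:1904.10850.

\bibitem{DL+} G. A. Di Luna, P. Flocchini, N. Santoro, G. Viglietta and Y. Yamauchi. Mobile RAM and shape formation by programmable particles. In Euro-Par, 2020. arXiv:2002.03384.

\bibitem{EK} J. Edmonds and R. M. Karp. Theoretical improvements in algorithmic efficiency for network flow problems. J. ACM 19: 248--264, 1972.

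\bibitem{FLN} R. Fagin, A. Lotem and M. Naor. Optimal aggregation algorithms for middleware. J. Comput. Syst. Sci. 66: 614--656, 2003.

\bibitem{FLS} J. Friemel, D. Liedtke and C. Scheffer. Tile reconfiguration by a finite automaton. arXiv:2501.08663, 2025.

\bibitem{G+} R. Gmyr, K. Hinnenthal, I. Kostitsyna, F. Kuhn, D. Rudolph, C. Scheideler and T. Strothmann. Forming tile shapes with simple robots. Natural Computing 19: 375--390, 2020.

\bibitem{GKKS} J. Gudmundsson, O. Klein, C. Knauer and M. Smid. Small Manhattan networks and algorithmic applications for the Earth Mover's Distance. In EuroCG, 2007.

\bibitem{Hen} F. C. Hennie. One-tape, off-line Turing machine computations. Information and Control 8: 553--578, 1965.

\bibitem{KPM} K. Kant, D. Pattanayak and P. S. Mandal. Fort formation by an automaton. arXiv:2011.15074, 2020.

\bibitem{KV} O. Klein and R. C. Veltkamp. Approximation algorithms for computing the Earth Mover's Distance under transformations. In ISAAC, 2005.

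\bibitem{MSS} O. Michail, G. Skretas and P. G. Spirakis. On the transformation capability of feasible mechanisms for programmable matter. arXiv:1703.04381, 2017.

\bibitem{Min} M. Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice Hall, 1967.

\end{thebibliography}
\end{document}
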